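\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\CV}{\mathcal V}
\newcommand{\CS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \emph{#1.} }

\begin{document}
\title{Limit laws and sharp expansions for the branches of the CGR-tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The CGR-tree is the digital search tree built from the reversed prefixes of a single sequence. For a Markovian sequence, the lengths of its shortest and longest branches are known at first order. We find their asymptotic distributions for every irreducible aperiodic chain on a finite alphabet. Each length is concentrated on two consecutive integers, which we locate up to a bounded error. The expansions hold almost surely, except for one family of chains where we compute the almost sure oscillation of the longest branch. The limit laws also hold for trees built from independent Markovian words, which extends the two-point concentration known in the symmetric case. Finally, we prove a central limit theorem for the insertion depth.
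\end{abstract}

\section{Introduction}

Graphical encodings of DNA help to reveal repeated patterns. In the \emph{Chaos Game Representation} (CGR), applied to DNA by Jeffrey \cite{Jeffrey}, the four nucleotides are attached to the corners of a square, and a point moves halfway towards the corner of each new letter. The dyadic subsquare of side $2^{-k}$ containing the point records the last $k$ letters.

C\'enac, Chauvin, Ginouillac and Pouyanne \cite{CCGP} organize these nested subsquares in a tree. Start from a root that stores nothing. At time $n$, descend along the letters $U_n,U_{n-1},\dots$ of the sequence and add the first missing node. The result is the \emph{CGR-tree}, a digital search tree (DST) whose keys are shifts of one another. It is essentially the structure called a position heap in text indexing \cite{EMOW}. Let $\ell_n$ and $\CL_n$ be the lengths of its shortest and longest branches, and $D_n$ the depth of the $n$-th insertion. For a Markov chain, it is shown in \cite{CCGP} that
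\[
\frac{\ell_n}{\ln n}\to\frac1{h_+}\quad\text{and}\quad\frac{\CL_n}{\ln n}\to\frac1{h_-}\quad\text{a.s.},\qquad
\frac{D_n}{\ln n}\to\frac1h\quad\text{in probability},
\]
where $h$ is the entropy and $h_\pm$ are the extreme decay rates of word probabilities.

We obtain the following results for every irreducible aperiodic chain. \emph{The distribution functions of $\ell_n$ and $\CL_n$ have explicit asymptotic forms, and each variable is concentrated on two consecutive values} (Theorem~\ref{law}). \emph{These values are located up to $O(1)$, and the almost sure behaviour is determined} (Theorem~\ref{as}). \emph{The insertion depth satisfies a central limit theorem} (Theorem~\ref{depth}). For example, if the letters are i.i.d.\ with probabilities $p_1>p_2\ge\dots\ge p_m>0$, then with probability tending to one
\[
\CL_n=\frac{\ln n}{\ln(1/p_1)}+\frac{\ln\ln n}{2\ln(p_1/p_2)}
-\Bigl(\frac1{2\ln(p_1/p_2)}+\frac1{\ln(1/p_1)}\Bigr)\ln\ln\ln n+O(1).
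\]

We know of no result beyond first order for the CGR-tree. For DSTs built from \emph{independent} words, the first order is due to Pittel \cite{Pittel}. Finer results concern symmetric binary words: after the work of Aldous and Shields \cite{AS} and Drmota \cite{Drmota}, two-point concentration of the height and of the saturation level was proved by Drmota, Fuchs, Hwang and Neininger \cite{DFHN}. Their centring has an explicit constant term, whereas our constant term is given only through the functions $\mu_k,\nu_k$ below. For biased binary words, Drmota, Magner and Szpankowski \cite{DMS} found the second-order terms for PATRICIA tries, and noted that only the first term was known for DSTs. Their second terms agree with ours. Our proof also covers independent Markovian words (Corollary~\ref{indep}).

Several of our tools are classical. The decomposition of a branch into waiting times is that of \cite{CCGP}. The model with exponential waiting times comes from \cite{AS}; see also \cite{JT}. Critical graphs belong to max-plus algebra \cite{BCOQ}, and exponential approximation of hitting times has a long history, see for instance \cite{GS}. What is needed here is an approximation with small \emph{relative} error, valid jointly for several branches, for events whose probability may be a negative power of $n$.

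Section~\ref{sec:not} introduces the model and the basic estimates. Section~\ref{sec:br} treats the extreme branches and Section~\ref{sec:depth} the insertion depth. The appendix contains the counting arguments.

\section{Assumptions and notations}\label{sec:not}

Let $(U_n)_{n\in\mathbb Z}$ be a stationary irreducible aperiodic Markov chain on $m\ge2$ letters, with transition matrix $Q$, and let $\CF_t=\sigma(U_i,\,i\le t)$. A transition is \emph{forced} if it has probability $1$. We denote by $q<1$ the largest probability of an unforced transition. The positive constants $c,C$ may change from line to line. They depend only on $Q$ and on parameters declared fixed.

Words are written in the order of time. For $w=w_1\dots w_k$ put $p(w)=\PP(U_1\dots U_k=w)$; only words with $p(w)>0$ are considered. We write $w^{[j]}$ for the suffix of length $j$ and $\mathrm{per}(w)\le|w|$ for the smallest period. The word $w$ \emph{ends at} $t$ if $U_{t-k+1}\dots U_t=w$. It names the node reached along $w_k,\dots,w_1$, whose insertion time $T(w)$ is given by $T(\emptyset)=0$ and
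\begin{equation}\label{rec}
T(w^{[j]})=\min\{t>T(w^{[j-1]}):\ w^{[j]}\text{ ends at }t\}.
\end{equation}
As $T(w)\ge|w|$, letters with nonpositive index play no role. The branch lengths of \cite{CCGP} are characterized by
\[
\{\CL_n\ge k\}=\Bigl\{\min_{|w|=k}T(w)\le n\Bigr\},\qquad
\{\ell_n\ge k\}=\Bigl\{\max_{|w|=k}T(w)\le n\Bigr\}.
\]

A word is a walk in the transition graph. Give the edge $(a,a')$ the weight $-\ln Q(a,a')$, and let $h_-$ and $h_+$ be the smallest and largest mean weight of a simple cycle. A cycle of forced transitions is incompatible with our assumptions, so $h_->0$. Every walk splits into simple cycles and a path of bounded length, whence
\begin{equation}\label{ext}
ce^{-h_+|u|}\le\frac{p(uv)}{p(v)},\ \frac{p(vu)}{p(v)}\le Ce^{-h_-|u|}.
\end{equation}
Thus $h_\pm$ are the constants of \cite{CCGP}. Given $\CF_t$, a word $v$ prescribed at positions after $t$ has probability at most $Cp(v)$, and the same holds with time reversed.

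Define the \emph{excesses} of a word by
\[
\xi_-(w)=-\ln p(w)-h_-|w|,\qquad \xi_+(w)=\ln p(w)+h_+|w|.
\]
For a cycle $\gamma$, define $\xi_\pm(\gamma)\ge0$ in the same way, with the product of its transition probabilities in place of $p(w)$. The \emph{critical graph} $\Gamma_\pm$ is the union of the simple cycles with $\xi_\pm=0$. Let $\eta_\pm\ge0$ be the logarithm of its spectral radius.

If $\eta_\pm=0$, then $\Gamma_\pm$ is a disjoint union of simple cycles. In this case a \emph{departure} is a noncritical edge starting from a vertex of $\Gamma_\pm$. Departures exist, since the transition graph is not a single cycle. Writing $b(\cdot)$ for the number of departures in a walk, put
\[
\delta_\pm=\min\{\xi_\pm(\gamma)/b(\gamma):\ \gamma\text{ a simple cycle},\ b(\gamma)>0\}>0 .
\]
Finally, $d_*$ is the length of the shortest cycle of $\Gamma_-$.

\begin{lmm}\label{words}
Fix one of the two signs and omit it. Let $\kappa(w)$ be the number of noncritical edges of $w$.
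\begin{itemize}
\item[(i)] One has $\xi(w)\ge c\kappa(w)-C$, and $|\xi(w)|\le C$ if $\kappa(w)=0$. Among words of length $k$, at most $C(Ck)^{\kappa}e^{\eta k}$ have $\kappa$ noncritical edges, and at least $ce^{\eta k}$ have none.
\item[(ii)] If $\eta=0$, then $\xi(w)\ge\delta b(w)-C$. At most $m^{\kappa+1}\binom kb$ words of length $k$ have $\kappa$ noncritical edges and $b$ departures.
\item[(iii)] If $\eta=0$, there is an integer $b_0\ge1$ with the following property. For $k$ large and every positive multiple $j=O(\ln k)$ of $b_0$, there is a set $\CV_{k,j}$ of at least $(ck/j)^{j-1}$ words of length $k$, with excess $j\delta+O(1)$, whose first $k/4$ letters follow critical edges.
\end{itemize}
\end{lmm}

The proof is in Appendix~\ref{app}. We shall compare $T(w)$, for $|w|=k$, with
\[
\tau(w)=\sum_{j=1}^k\frac{\mathcal E_j}{p(w^{[j]})},
\]
where the $\mathcal E_j$ are independent standard exponential variables. Put
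\[
F_w(t)=\PP(\tau(w)\le t),\quad G_w=1-F_w,\quad
\mu_k(t)=\sum_{|w|=k}F_w(t),\quad \nu_k(t)=\sum_{|w|=k}G_w(t).
\]
Bounding the density, rescaling it, and using lack of memory give respectively, for $R\le k$, $\theta\ge1$ and $u\ge0$,
\begin{equation}\label{FG}
F_w(t)\le\frac{t^R}{R!}\prod_{i=0}^{R-1}p(w^{[k-i]}),\qquad
F_w(\theta t)\le\theta^kF_w(t),\qquad
G_w(t+u)\ge e^{-up(w)}G_w(t).
\end{equation}

\begin{lmm}\label{wait}
\begin{itemize}
\item[(i)] If $N\ge C|v|$, then given $\CF_t$ the word $v$ occurs in $U_{t+1}\dots U_{t+N}$ with probability at least $c\min(1,Np(v))$.
\item[(ii)] Both $\PP(T(w)>t)$ and $G_w(t)$ are at most $Ce^{-ctp(w)}$.
\item[(iii)] Given the past at time $T(w^{[j-1]})$, the probability that $T(w^{[j]})-T(w^{[j-1]})\le n$ is at most $C\bigl(np(w^{[j]})+e^{-h_-\mathrm{per}(w^{[j]})}\bigr)$.
\end{itemize}
\end{lmm}

\begin{proof}
(i) Given $\CF_t$, the number $Y$ of occurrences has mean of order $Np(v)$. Given one occurrence, another ends $d$ steps later with probability at most $Ce^{-h_-d}$ if $d<|v|$, and at most $Cp(v)$ otherwise. So $\E Y^2\le C(1+Np(v))\E Y$, and the Cauchy--Schwarz inequality concludes.

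(ii) Apply (i) with $N$ of order $1/p(w^{[j]})$. The $j$-th waiting time $Z$ in \eqref{rec} then has conditional moment $\E e^{\theta Z}\le\exp(C\theta/p(w^{[j]}))$ for $0\le\theta\le cp(w)$. The same holds for $\mathcal E_j/p(w^{[j]})$. By \eqref{ext}, $\sum_j1/p(w^{[j]})\le C/p(w)$. Apply Markov's inequality.

(iii) A waiting time $d<j$ forces $d$ to be a period of $w^{[j]}$, and has probability at most $Ce^{-h_-d}$. Each value $d\ge j$ has probability at most $Cp(w^{[j]})$.
\end{proof}

The next proposition locates the transitions of $\mu_k$ and $\nu_k$. Set
\[
z_k=\begin{cases}\sqrt{\dfrac{2\eta_-k}{h_-}}-\dfrac{\ln k}{2h_-}&(\eta_->0),\\[3mm]
\dfrac{\ln k-\ln\ln k}{2\delta_-}-\dfrac{\ln\ln k}{h_-}&(\eta_-=0),\end{cases}
\qquad
y_k=\begin{cases}k&(\eta_+>0),\\ \ln k&(\eta_+=0).\end{cases}
\]

\begin{prpstn}\label{loc}
There is a constant $C_0$ such that, for $k$ large:
\begin{itemize}
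\item[(i)] $\mu_k(e^{h_-(k-z_k-C_0)})\le k^{-2}$ and $\mu_k(e^{h_-(k-z_k+C_0)})\ge k^2$;
\item[(ii)] $\nu_k(n)\le k^{-2}$ and $\PP(\ell_n<k)\le k^{-2}$ for $n\ge C_0y_ke^{h_+k}$, while $\nu_k(y_ke^{h_+k}/C_0)\ge k^2$;
\item[(iii)] $\mu_{k+1}(n)\le Cne^{-h_-k}\mu_k(n)$, and $\nu_{k-1}(n)\le Cn^{-1}e^{h_+k}\nu_k(n)$ when $ne^{-h_+k}\ge C_0$.
\end{itemize}
\end{prpstn}

This is also proved in Appendix~\ref{app}.

\section{Length of the branches}\label{sec:br}

\begin{thrm}\label{law}
As $k\to\infty$, uniformly in $n$,
\[
\PP(\CL_n<k)=e^{-\mu_k(n)}+o(1),\qquad \PP(\ell_n\ge k)=e^{-\nu_k(n)}+o(1).
\]
Moreover, there are deterministic integers $k_n^\pm$ such that, as $n\to\infty$,
\[
\PP\bigl(\CL_n\in\{k_n^-,k_n^-+1\}\bigr)\to1,\qquad
\PP\bigl(\ell_n\in\{k_n^+,k_n^++1\}\bigr)\to1 .
\]
\end{thrm}

To locate these values, define
\begin{align*}
a_n^+&=\begin{cases}(\ln n-\ln\ln n)/h_+&(\eta_+>0),\\ (\ln n-\ln\ln\ln n)/h_+&(\eta_+=0),\end{cases}\\
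a_n^-&=\begin{cases}\bigl(\ln n+\sqrt{2\eta_-\ln n}-\frac12\ln\ln n\bigr)/h_-&(\eta_->0),\\[1mm]
\dfrac{\ln n}{h_-}+\dfrac{\ln\ln n}{2\delta_-}-\Bigl(\dfrac1{2\delta_-}+\dfrac1{h_-}\Bigr)\ln\ln\ln n&(\eta_-=0).\end{cases}
\end{align*}
Up to $O(1)$, these are the solutions $k$ of $n=y_ke^{h_+k}$ and of $n=e^{h_-(k-z_k)}$.

\begin{thrm}\label{as}
There is a constant $C$ such that almost surely, for all large $n$,
\[
|\ell_n-a_n^+|\le C\qquad\text{and}\qquad\CL_n\ge a_n^--C .
\]
If $\eta_->0$, then also $\CL_n\le a_n^-+C$ for all large $n$, almost surely. If $\eta_-=0$, then $\PP(\CL_n\le a_n^-+C)\to1$, and almost surely
\[
\liminf_{n\to\infty}\frac{\CL_n-\ln n/h_-}{\ln\ln n}=\frac1{2\delta_-},\qquad
\limsup_{n\to\infty}\frac{\CL_n-\ln n/h_-}{\ln\ln n}=\max\Bigl(\frac1{2\delta_-},\frac1{h_-d_*}\Bigr).
\]
\end{thrm}

\begin{rmrk}
Two values are necessary in Theorem~\ref{law}, as one sees by choosing $n$ with $\mu_k(n)\to1$ or $\nu_k(n)\to1$. For uniform i.i.d.\ letters, $h_\pm=\eta_\pm=\ln m$. For i.i.d.\ letters with $p_1>p_2\ge\dots\ge p_m$, one has $\eta_-=0$, $h_-=\ln(1/p_1)$, $\delta_-=\ln(p_1/p_2)$ and $d_*=1$. The two limits in Theorem~\ref{as} then differ exactly when $p_1^3>p_2^2$. The cause is the exceptionally long runs studied by Erd\H os and R\'ev\'esz \cite{ER}.
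\end{rmrk}

Both theorems rest on a comparison with a Poisson model, which we now describe. Let $k\to\infty$, let $r=r(k)\le\sqrt k$ tend to infinity, and fix a constant $A\ge1$. Put
\[
L=\lceil r^{3/2}\rceil,\qquad K=k-L,\qquad H=\lceil r^{7/4}\rceil,\qquad\omega=\lceil\ln r\rceil .
\]
Call a word of length $k$ \emph{periodic} if one of its factors of length $k-H$ has period at most $H$. There are $e^{O(H)}=e^{o(r^2)}$ periodic words. Call $w$ \emph{regular} if it is not periodic and $|\ln(np(w))|\le Ar$. The existence of a regular word implies $\ln n\asymp k$.

For words of length $k$, let $\Delta(w,w')$ be $k$ minus the length of a longest common factor. This is a distance, because two factors of the same word, of lengths $k-i$ and $k-j$, overlap in at least $k-i-j$ letters. A ball of radius $\Delta\ge1$ has at most $e^{C\Delta}$ elements.

A \emph{group} consists of one or two words. We place it on $\mathbb Z$ with its rightmost letter at $0$ and, in the case of two words, with the two copies of a chosen longest common factor superposed. A sequence \emph{shows} $w^{[j]}$ if it agrees with this suffix at the positions it occupies. Take a Poisson process of rate one on $\mathbb R_+$ whose points carry independent copies of $(U_i)_{i\in\mathbb Z}$. Starting at time $0$, wait successively for points showing $w^{[K+1]},\dots,w^{[k]}$, and call the last time $\widehat T(w)$.

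\begin{lmm}\label{key}
Fix $s$ and let $S=L\omega^i$ with $0\le i\le s^2$. Consider at most $s$ regular words, divided into groups. Suppose that distances are at most $S$ within groups and greater than $S\omega$ between groups. Then, uniformly,
\[
\PP\bigl(T(w)\le n\text{ for all the words}\bigr)
=\bigl(1+O(e^{-cL})\bigr)\prod_{\rm groups}\PP\bigl(\widehat T(w)\le n\text{ for all $w$ in the group}\bigr).
\]
The same holds with $>n$ in place of $\le n$ on both sides. For a group $\{w\}$, the factor is $(1+O(e^{-cL}))F_w(n)$ in the first case and $(1+O(e^{-cL}))G_w(n)$ in the second.
\end{lmm}

\begin{proof}
Note that $S\omega\le H=o(k)$ for large $k$. Let $V_t=(U_{t+i})_{-k-S<i\le0}$ be the \emph{window} at time $t$, and $B$ the set of windows showing $w^{[K]}$ for one of our words $w$. By \eqref{ext},
\begin{equation}\label{sizeB}
np(v)\ge e^{-CS}\quad(v\in B),\qquad np(B)\le e^{CS}.
\end{equation}
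Put $g=k^2$ and $\ep=e^{-c_1S\omega}$, with $c_1>0$ a small constant. Then $gp(B)\le\ep$, and $e^{CS}$ is smaller than any fixed power of $1/\ep$.

\step{Visits to $B$ are well separated}
Suppose that $V_0$ shows $w^{[K]}$ and $V_u$ shows $w'^{[K]}$, with $|u|\le S\omega/2$. The two occurrences overlap in at least $K-S-|u|\ge k-S\omega$ letters, so $w$ and $w'$ are in the same group. Remove the first $L$ letters from their superposed common factor (from $w$ itself if $w=w'$). What remains has length at least $k-H$, and appears at the same place in $V_0$ and in $V_u$. If $u\ne0$ it has period $|u|$, which regularity forbids. Hence $u=0$. In particular, different groups use disjoint sets of windows, and are therefore independent in the Poisson model.

If $|u|>S\omega/2$, showing $w'^{[K]}$ in $V_u$ prescribes at least $\min(|u|-2S,K)$ consecutive letters outside $V_0$. By \eqref{ext},
\begin{equation}\label{sep}
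\sum_{0<|u|\le2g}\PP(V_u\in B\mid V_0=v)\le\ep\qquad(v\in B).
\end{equation}

\step{One waiting time}
Condition on the past at a stopping time $t$ with $V_t\in B$, or take $t=0$ without conditioning. Let $Z\ge1$ be the waiting time for a window in a nonempty set $B'\subseteq B$, and put $\chi_u=\PP(Z>u)$. By \eqref{sep}, or by stationarity, $\PP(Z\le2g)\le2\ep$.

Across a gap of $g/2$ letters, conditioning changes probabilities by a factor $1+O(e^{-cg})$. For $u>2g$ and $v\in B'$ we therefore have
\[
(1-\ep)p(v)\chi_{u-g}-2\ep\,p(v)\chi_{u-2g}\ \le\ \PP(Z=u,\,V_{t+u}=v)\ \le\ (1+\ep)p(v)\chi_{u-2g}.
\]
For the lower bound, start from the event $\{Z>u-g,\ V_{t+u}=v\}$. Subtract the probabilities of the events $\{Z>u-2g,\ V_{t+u-i}\in B,\ V_{t+u}=v\}$ for $0<i<g$, and use \eqref{sep}.

The upper bound gives $\chi_{4g}=1-O(\ep)$, and $\chi_{u-2g}-\chi_u\le4gp(B)\chi_{u-4g}$ for $u>4g$. By induction, $\chi_{u-2g}=(1+O(\ep))\chi_u$ for all $u\ge2g$. Thus
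\[
\PP(Z=u,\,V_{t+u}=v)=(1+O(\ep))\,p(v)\chi_{u-1}\qquad(u>2g).
\]
Summing over $v$, iterating, and using \eqref{sizeB}, we get $\chi_u=(1+O(\sqrt\ep))e^{-up(B')}$ for $u\le2n$.

We now smooth $Z$. With $\zeta$ independent and uniform on $(0,1)$, put $Z^*=Z-2g-\zeta$ if $Z>2g$, and $Z^*=\zeta\sqrt\ep\,n$ otherwise. Then $|Z^*-Z|\le\sqrt\ep\,n$. The second case contributes a density at most $2\sqrt\ep/n$ on $[0,\sqrt\ep\,n]$, which is $O(\ep^{1/4}p(v))$ by \eqref{sizeB}. Consequently, for $0\le u\le3n/2$,
\begin{equation}\label{smooth}
\begin{aligned}
\PP(Z^*\in du,\,V_{t+Z}=v)&=(1+O(\ep^{1/4}))\,p(v)e^{-up(B')}\,du,\\
\PP(Z^*>u)&=(1+O(\ep^{1/4}))\,e^{-up(B')}.
\end{aligned}
\end{equation}

\step{Comparison of the branches}
Start all our words at level $K$ and read $V_1,V_2,\dots$ A word at level $j<k$ advances by one when the window shows its suffix of length $j+1$. The vector of levels jumps at most $sL$ times. Each jump occurs at the next window in a set $B'\subseteq B$ determined by the current vector. Let $\Theta$ be the time at which all the words (first assertion) or at least one of them (second assertion) reach level $k$. Let $\widehat\Theta$ be its analogue in the Poisson model, and put $\beta=e^{-h_-L/2}$.

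Replace each holding time $Z$ by $Z^*$. This moves the jump times by at most $sL\sqrt\ep\,n\le\beta n$. By \eqref{smooth}, the law of the new process on $[0,3n/2]$ has density $1+O(sL\ep^{1/4})$ with respect to that of the Poisson model.

Let $T_*$ be the maximum of the $T(w)$ for the first assertion, and their minimum for the second. By \eqref{rec}, $\Theta\le T_*+S$. Conversely, let $\Theta'$ be the copy of $\Theta$ that reads the windows after time $\lfloor\beta n\rfloor$. Then $T_*\le\beta n+\Theta'$ provided that $T(w^{[K]})\le\lfloor\beta n\rfloor-S$ for all our words. Since $np(w^{[K]})\ge ce^{h_-L-Ar}$, Lemma~\ref{wait}(ii) shows that this fails with probability at most $\exp(-e^{cL})$.

Up to this additive error and to factors $1+O(e^{-cL})$, the probability $\PP(T_*\le n)$ thus lies between the two values $\PP(\widehat\Theta\le n\pm2\beta n)$. Likewise $\PP(T_*>n)$ lies between the two values $\PP(\widehat\Theta>n\pm2\beta n)$. The shifts are harmless, because for $\theta\ge1$ and $u\ge0$
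\begin{align*}
\PP(\widehat\Theta\le\theta t)&\le\theta^{sL}\,\PP(\widehat\Theta\le t)&&\text{(first assertion)},\\
\PP(\widehat\Theta>t+u)&\ge e^{-u\sum_wp(w)}\,\PP(\widehat\Theta>t)&&\text{(second assertion)}.
\end{align*}
The first inequality follows by rescaling the holding times. For the second, require that no point of $(t,t+u]$ show one of the full words.

The additive error is harmless too. In the first case, requiring one suitable point in each of $sL$ equal subintervals of $[0,n]$ gives $\PP(\widehat\Theta\le n)\ge e^{-O(rL)}$. In the second case, $\PP(\widehat\Theta>n)\ge\exp(-se^{Ar})$.

Finally, $\tau(w)$ is distributed as the sum of independent copies of $\tau(w^{[K]})$ and $\widehat T(w)$. The same estimates then prove the last statement of the lemma.
\end{proof}

We apply the lemma in two regimes, in which the constants implied by $\asymp$ are fixed.
\begin{itemize}
\item[(L)] \emph{Longest branch.} Here $r=\sqrt k$ if $\eta_->0$ and $r=\ln k$ otherwise, and $k-\ln n/h_-\asymp r$. Put $E_w=\{T(w)\le n\}$, $\pi_w=F_w(n)$ and $x(w)=-\ln(np(w))$. Every word of length $k$ has $x(w)\ge cr$; it is \emph{extreme} if $x(w)>Ar$.
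\item[(S)] \emph{Shortest branch.} Here $r=\sqrt{y_k}$ and $ne^{-h_+k}\asymp r^2$. Put $E_w=\{T(w)>n\}$ and $\pi_w=G_w(n)$. Every word of length $k$ has $np(w)\ge cr^2$; it is \emph{extreme} if $np(w)>Ar^2$.
\end{itemize}
Write $\lambda_k=\sum_{|w|=k}\pi_w$, and let $\widehat E_w$ be the event $E_w$ with $\widehat T$ in place of $T$. A word is \emph{discarded} if it is extreme or periodic; all other words are regular. A word that is not discarded is \emph{good}, unless its last letter has a forced successor in regime (L), or its last transition is forced in regime (S).

\begin{lmm}\label{reduce}
In both regimes, for $A$ large enough, $\max_w\pi_w\le e^{-cr^2}$ and
\[
\sum_{w\text{ discarded}}\pi_w\le e^{-cr^2},\qquad
\PP\Bigl(\bigcup_{w\text{ discarded}}E_w\Bigr)\le e^{-cr}.
\]
The words that are neither discarded nor good contribute $o(\lambda_k)$ to $\lambda_k$.
\end{lmm}

\begin{proof}
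\step{Regime (L)}
Let $\alpha=1/(4\ln m)$ and let $x_0$ be large. Let $\Omega(x_0)$ be the event that no word $v$ with $x(v)\ge x_0$ and $\mathrm{per}(v)\le\alpha x(v)$ ends in $[1,n]$. For each of the $m^d$ left-infinite words of period $d$, it suffices to exclude its shortest suffix with $x\ge\max(x_0,d/\alpha)$. Hence
\[
\PP(\Omega(x_0)^c)\le\sum_{d\ge1}m^de^{-\max(x_0,d/\alpha)}\le Ce^{-x_0/2}.
\]
Suppose that $x=x(w)\ge2x_0$. By \eqref{ext}, the $\lceil cx\rceil$ longest suffixes $v$ of $w$ have $x(v)\ge x/2$. If one of them has period at most $\alpha x/2$, then $E_w\cap\Omega(x_0)$ is empty. Otherwise Lemma~\ref{wait}(iii) bounds the conditional probability of each of these steps by $e^{-cx}$. Together with \eqref{FG}, this gives
\[
\PP(E_w\cap\Omega(x_0))\le e^{-cx(w)^2},\qquad \pi_w\le e^{-cx(w)^2}.
\]

For $x\ge r$, at most $e^{Crx}$ words have $x(w)\le x$. This is trivial if $r^2=k$, and follows from Lemma~\ref{words}(i) otherwise. So for $A$ large the sum of $e^{-cx(w)^2}$ over extreme words is at most $e^{-r^2}$. Over periodic words it is at most $e^{O(H)-cr^2}$. Taking $x_0=cr$ proves the stated bounds. Taking instead $x_0=Ar/2$ gives, for later use,
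\begin{equation}\label{extreme}
\PP\Bigl(\bigcup_{w\text{ extreme}}E_w\Bigr)\le Ce^{-Ar/4}+e^{-r^2}.
\end{equation}

If the last letter of $w$ has a forced successor $a$, then $\tau(wa)$ is distributed as $\tau(w)+\mathcal E/p(a)$, with $\mathcal E$ an independent standard exponential variable. By \eqref{FG}, $F_w(n)\le CF_{wa}(n+1)\le CF_{wa}(n)$. These words contribute at most $C\mu_{k+1}(n)$, which is $o(\lambda_k)$ by Proposition~\ref{loc}(iii).

\step{Regime (S)}
Both $\pi_w$ and $\PP(E_w)$ are at most $Ce^{-cnp(w)}$. This handles the $e^{O(H)}$ periodic words. For $i\ge0$, at most $e^{Cr^2(1+i)}$ words have $np(w)\le2^ir^2$: again this is trivial if $r^2=k$, and follows from Lemma~\ref{words}(i) otherwise. Summing over dyadic ranges handles the extreme words when $A$ is large.

If $w=va$ ends with a forced transition, \eqref{FG} gives $G_w(n)\le G_v(n)\,\E e^{p(v)\mathcal E/p(a)}\le2G_v(n)$. These words contribute at most $2\nu_{k-1}(n)=o(\lambda_k)$.
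\end{proof}

The next lemma shows that the events $E_w$ do not occur in clusters.

\begin{lmm}\label{pairs}
In both regimes, a group of two good words at distance $1\le\Delta\le H$ satisfies
\[
\PP(\widehat E_w\cap\widehat E_{w'})\le\psi(\Delta)\max(\pi_w,\pi_{w'}),\qquad
\psi(\Delta)=\begin{cases}Ce^{-cr}&(\Delta\le\sqrt r),\\ Ce^{-c\min(\Delta,r)^2}&(\Delta>\sqrt r).\end{cases}
\]
In particular, $\sum_{\Delta=1}^He^{C'\Delta}\psi(\Delta)\to0$ for every fixed $C'$.
\end{lmm}

\begin{proof}
Write $w=u_1fu_2$ and $w'=u_1'fu_2'$, where $f$ is the superposed factor. We may assume $|u_2'|\ge|u_2|$.

\step{Regime (S)}
If $|u_2'|=|u_2|$, no point shows both words. Otherwise the last letter of $w'$ lies to the right of $w$, so a point showing $w$ shows $w'$ with conditional probability at most $q$. In both cases, the number of points of $[0,n]$ showing $w$ or $w'$ is Poisson with a mean $M$ such that $np(w')+(1-q)np(w)\le M\le2Ar^2$. On $\widehat E_w\cap\widehat E_{w'}$ there are fewer than $2L$ such points. This has probability at most
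\[
(1+M)^{2L}e^{-M}\le e^{-np(w')}e^{-cr^2}\le\pi_{w'}e^{-cr^2}.
\]

\step{Regime (L)}
Condition on the $L$ times at which $w$ advances, the last one being at most $n$. Call the corresponding points \emph{used}. Their marks are independent, and the mark used for level $j$ is conditioned only to show $w^{[j]}$. The other points form an independent Poisson process whose intensity is dominated by the original one. Since $\PP(\widehat E_w)\le2\pi_w$, it suffices to bound the conditional probability of $\widehat E_{w'}$ by $\psi(\Delta)$.

Fix a small constant $c_2>0$. For $1\le R\le c_2r$, put $v=w'^{[k-R+1]}$, so that $np(v)\le e^{-cr}$. The event $\widehat E_{w'}$ requires that the number $N$ of points of $[0,n]$ showing $v$ be at least $R$. Conditionally, $N$ is a sum of independent Bernoulli variables and of a Poisson variable of mean at most $e^{-cr}$. There are three cases.

Suppose first that $\Delta>\sqrt r$, and take $R=\lfloor\min(\Delta/2,c_2r)\rfloor$. If $v$ is compatible with $w^{[j]}$, their overlap is a common factor of $w$ and $w'$, so at least $\Delta/2$ letters of $v$ lie outside $w^{[j]}$. Thus $\E N\le CLe^{-h_-\Delta/2}+e^{-cr}\le e^{-cR}$, and $\PP(N\ge R)\le(\E N)^R\le e^{-cR^2}$.

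Suppose next that $\Delta\le\sqrt r$ and $u_2'$ is nonempty, and take $R=\lfloor c_2r\rfloor$. If $u_2$ is nonempty, its first letter differs from that of $u_2'$, and no used point shows $v$. If $u_2$ is empty, a used point shows $v$ with probability at most $q$, because the last letter of $w$ has no forced successor. For the point used at level $k-R+1-i$, this probability is also at most $Ce^{-h_-i}$, since $v$ is then $i$ letters longer than the imposed suffix. Hence $\E N\le qR+O(1)$, and Chernoff's bound gives $\PP(N\ge R)\le e^{-cR}$.

Suppose finally that $\Delta\le\sqrt r$ and $u_2,u_2'$ are both empty. The two words advance together up to their longest common suffix $f$. After that time, no used point shows $w'$. So an unused point must show $w'$, which has probability at most $np(w')\le e^{-cr}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{law}]
\step{Poisson limit}
Suppose that $\mu_k(n)$, or $\nu_k(n)$, tends to some $\lambda\in(0,\infty)$. By Proposition~\ref{loc}, we are in regime (L), or (S). Let $X$ be the number of good words $w$ for which $E_w$ occurs. By Lemmas~\ref{key} and~\ref{reduce}, $\sum_{w\text{ good}}\pi_w\to\lambda$, and with probability tending to one no other $E_w$ occurs. We show that the $s$-th factorial moment of $X$ tends to $\lambda^s$.

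Given $s$ distinct good words, choose $S=L\omega^i$, with $0\le i\le s^2$, such that none of their mutual distances lies in $(S,S\omega]$. This is possible by the pigeonhole principle. On these words, $\Delta\le S$ is then an equivalence relation.

If all classes are singletons, Lemma~\ref{key} gives $\PP(\bigcap E_w)=(1+O(e^{-cL}))\prod\pi_w$. The sum of $\prod\pi_w$ over the $s$-tuples in which two entries are equal or within distance $H$ is at most $Ce^{CH}\max_w\pi_w=o(1)$. So the tuples with singleton classes contribute $\lambda^s+o(1)$.

For the other tuples, keep from each nontrivial class two words realizing its diameter $\Delta$, and apply Lemmas~\ref{key} and~\ref{pairs}. Given the one of these two words with larger $\pi_w$, there are at most $e^{Cs\Delta}$ choices for the rest of the class. After summation, a nontrivial class contributes a factor at most $C\lambda\sum_{\Delta\le H}e^{Cs\Delta}\psi(\Delta)=o(1)$, and a singleton class a bounded factor. These tuples are therefore negligible.

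Hence $X$ converges in law to a Poisson variable of mean $\lambda$, and the probability that no $E_w$ occurs tends to $e^{-\lambda}$. By \eqref{FG} and Proposition~\ref{loc}, every $\lambda\in(0,\infty)$ is the limit of $\mu_k(n)$, and of $\nu_k(n)$, along suitable integers $n=n(k)$. All the functions in the statement are monotone in $n$, so the convergence is uniform.

\step{Two values}
Consider the levels $k$ with $|k-a_n^-|\le C$, for a large constant $C$. By Proposition~\ref{loc}, $\mu_k(n)$ passes from at least $k^2$ to at most $k^{-2}$ in this range, and $\mu_{k+1}(n)\le\ep_n\mu_k(n)$ there for some $\ep_n\to0$. We may take $\ep_n\ge1/\ln n$. Let $k_n^-$ be the last level of the range with $\mu_k(n)\ge\ep_n^{-1/2}$. Then $\mu_{k_n^-+2}(n)\le\ep_n^{1/2}$, and the limit law gives the claim. For $\ell_n$, work near $a_n^+$, where $\nu_{k-1}(n)\le\ep_n\nu_k(n)$, and let $k_n^+$ be the last level with $\nu_k(n)\le\ep_n^{1/2}$.
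\end{proof}

\begin{proof}[Proof of Theorem~\ref{as}]
Both lengths are nondecreasing in $n$. By the Borel--Cantelli lemma, it suffices to obtain bounds summable in $k$ at suitable times $n=n(k)$. We omit integer parts.

\step{Proof for $\CL_n$}
Take $n=e^{h_-(k-z_k+C_0)}$, so that $\lambda'=\sum_{w\text{ good}}\pi_w\ge k^2/2$. The computation above, for $s=1$ and $s=2$, gives
\[
\E X=(1+O(e^{-cL}))\lambda',\qquad \E X(X-1)\le(1+O(e^{-cL}))\lambda'^2+o(\lambda').
\]
By Chebyshev's inequality, $\PP(\CL_n<k)\le Ck^{-2}+Ce^{-cL}$. This is summable since $L\ge(\ln k)^{3/2}$, and the lower bound follows.

For $n=e^{h_-(k-z_k-C_0)}$, Lemmas~\ref{key} and~\ref{reduce} give $\PP(\CL_n\ge k)\le Ck^{-2}+e^{-cr}$. This tends to zero, and is summable if $\eta_->0$. We obtain the upper bounds by $a_n^-+C$. When $\eta_-=0$ we also obtain the lower limit, because a bound that holds with probability tending to one holds almost surely along a subsequence.

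\step{Proof for $\ell_n$}
The lower bound follows from Proposition~\ref{loc}(ii). For the upper bound, take $n=\ep y_ke^{h_+k}$ with $\ep>0$ small and fixed. We use Lemma~\ref{key} with $r=\sqrt k$ if $\eta_+>0$, and $r=\ln k$ otherwise.

If $\eta_+>0$, let $\CV$ be the set of words of length $k$ that follow $\Gamma_+$. It has at least $ce^{\eta_+k}$ elements, of which only $e^{o(k)}$ are periodic or lie in a given ball of radius $H$.

If $\eta_+=0$, let $\CV=\CV_{k,5b_0}$. It has at least $ck^4$ elements, of which only $H^{O(1)}$ are periodic or lie in such a ball. Indeed, such a word is specified by a bounded number of integers in $[0,H]$ and at most three factors of length at most $H$. These factors have boundedly many noncritical edges, so Lemma~\ref{words}(i) applies.

We can thus select greedily $e^{\eta_+k/2}$ words in the first case, and $k^3$ in the second, which are regular and at mutual distances greater than $H$. Each has $G_w(n)\ge e^{-C\ep y_k}$, so the sum of their $G_w(n)$ exceeds $k^2$ when $\ep$ is small. Lemma~\ref{key} with $s\le2$ and Chebyshev's inequality give $\PP(\ell_n\ge k)\le Ck^{-2}+Ce^{-cL}$, which is summable.

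\step{The upper limit when $\eta_-=0$: upper bound}
Fix $\theta>\max\bigl(1/(2\delta_-),1/(h_-d_*)\bigr)$ and take $n=e^{h_-(k-\theta r)}$, with $r=\ln k$. Regular words contribute at most $C\mu_k(n)\le Ck^{-2}$ to $\PP(\CL_n\ge k)$. The contribution of extreme words is summable by \eqref{extreme}, with $A\ge8$.

There remain the periodic words $w$ that are not extreme. They have $O(r)$ noncritical edges. Put $v=w^{[k-\ep r]}$ with $\ep$ small and fixed. If $\mathrm{per}(v)>r$, Lemma~\ref{wait}(iii) applied to the last $\ep r$ steps gives $\PP(E_w)\le e^{-cr^2}$. All these words together contribute at most $e^{O(H)-cr^2}$.

If $\mathrm{per}(v)\le r$, each edge of $v$ is repeated at least $k/(2r)$ times. So $v$ winds around a critical cycle, of length $d\ge d_*$, and there are at most $m$ such words $v$. A waiting time shorter than $j$ at level $j$ forces the next $d$ letters to go once around the cycle, which has probability $e^{-h_-d}$. Therefore
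\[
\PP(T(v)\le n)\le\prod_{\ln n/h_-<j\le|v|}\bigl(e^{-h_-d}+Cne^{-h_-j}\bigr)\le Ck^{-h_-d_*(\theta-\ep)} .
\]
This is summable for $\ep$ small, so the upper limit is at most $\theta$.

\step{The upper limit when $\eta_-=0$: lower bound}
Only the bound $1/(h_-d_*)$ is left to prove. Let $v$ be a left-infinite word winding around a critical cycle of length $d_*$. Put
\[
n=3^i,\qquad j_0=(\ln n-2\ln\ln i)/h_-,\qquad j_1=(\ln n+\ln i)/h_- .
\]
By Lemma~\ref{wait}(ii), almost surely $T(v^{[j_0]})\le n$ for all large $i$. By Lemma~\ref{wait}(i), given $\CF_n$ the word $v^{[j_1]}$ occurs in $U_{n+1}\dots U_{2n}$ with probability at least $c/i$. By the conditional Borel--Cantelli lemma, this happens for infinitely many $i$.

If this occurrence ends at $t$, then $v^{[j_1-ld_*]}$ ends at $t-ld_*$ for $0\le l<(j_1-j_0)/d_*$. Taking these times in increasing order, we see from \eqref{rec} that
\[
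\CL_{2n}\ge j_0+\frac{j_1-j_0}{d_*}=\frac{\ln n}{h_-}+\frac{\ln\ln n}{h_-d_*}-O(\ln\ln\ln n).\qedhere
\]
\end{proof}

\begin{crllr}\label{indep}
Consider the DST built from independent copies of $U_0U_{-1}U_{-2}\dots$, with a root that stores nothing. Theorem~\ref{law} holds for it, with the same $\mu_k$ and $\nu_k$. Its extreme branches have lengths $a_n^++O(1)$ and $a_n^-+O(1)$ almost surely, whatever $\eta_\pm$. The law of each length is at total variation distance $o(1)$ from its law in the CGR-tree.
\end{crllr}

\begin{proof}
Repeat the proofs with independent windows, defining $\Delta$ by the longest common \emph{suffix}. All words of a group then end at $0$. Different groups still use disjoint sets of windows, and \eqref{sep} is immediate. The second case of regime (L) in Lemma~\ref{pairs} does not arise.

Waiting times are now geometric, so Lemma~\ref{wait}(iii) holds without the period term and $\Omega(x_0)$ is not needed. The bound $e^{-cr}$ in Lemma~\ref{reduce} becomes $e^{-cr^2}$, which is summable in regime (L). The last assertion holds because the two models have the same integers $k_n^\pm$ and asymptotically the same distribution functions there.
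\end{proof}

\section{Insertion depth}\label{sec:depth}

Let $M_n$ be the depth of a uniformly chosen node among the first $n$ inserted. The central limit theorem for finite Markov chains states that $(-\ln p(U_1\dots U_j)-jh)/\sqrt j$ converges in law to $\mathcal N(0,\sigma^2)$ for some $\sigma^2\ge0$. We compare $D_n$ with
\[
N_n=\min\{j:\ np(U_{n-j+1}\dots U_n)\le1\}.
\]
This follows the approach to recurrence times in \cite{Kont}. For independent Markovian words, the normal limit of the depth is due to Jacquet, Szpankowski and Tang \cite{JST}.

\begin{thrm}\label{depth}
The sequence $D_n-N_n$ is tight. Consequently
\[
\frac{D_n-\ln n/h}{\sqrt{\ln n}}\quad\text{and}\quad\frac{M_n-\ln n/h}{\sqrt{\ln n}}
\quad\text{converge in law to }\mathcal N(0,\sigma^2/h^3).
\]
\end{thrm}

\begin{proof}
For fixed $z\in\mathbb R$, let $\CS_z$ be the set of words with $np(w)\le e^z$ that have no proper suffix with this property. Exactly one of them ends at $n$. By \eqref{ext}, they satisfy $np(w)\ge ce^z$ and $|w|=O(\ln n)$, and the length of the one ending at $n$ differs from $N_n$ by at most $C(1+|z|)$. Take $z>0$.

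\step{Lower bound}
If $w\in\CS_z$ ends at $n$ and $D_n\le|w|$, then $T(w)>n-|w|$. This last event belongs to $\CF_{n-|w|}$. By Lemma~\ref{wait}(ii), the total probability is at most $\sum_{w\in\CS_z}Cp(w)\exp(-ce^z)=C\exp(-ce^z)$.

\step{Upper bound}
If $w\in\CS_{-z}$ ends at $n$ and $D_n>|w|$, then $w$ also ends at $n-d$ for some $1\le d<n$. The values $d\ge|w|$ contribute at most $\sum_wCnp(w)^2\le Ce^{-z}$. The values $\sqrt{\ln n}\le d<|w|$ contribute at most $C\sum_{d\ge\sqrt{\ln n}}e^{-h_-d}=o(1)$. A smaller $d$ is a period of $w$. At most $m^d$ words of $\CS_{-z}$ have period $d$, and each has probability at most $1/n$, so these values contribute $o(1)$.

\smallskip
Letting $n$ and then $z$ tend to infinity proves tightness. The identity $\PP(N_n>j)=\PP(-\ln p(U_1\dots U_j)<\ln n)$ gives the normal limit for $N_n$, hence for $D_n$. Finally, $M_n$ is distributed as $D_I$ with $I$ independent and uniform in $\{1,\dots,n\}$, and $\ln n-\ln I$ is tight.
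\end{proof}

\appendix
\section{Counting words and estimating $\mu_k$ and $\nu_k$}\label{app}

\subsection{Proof of Lemma~\ref{words}}

A closed walk made of critical edges has zero excess. Indeed, complete each of its edges into a cycle of zero excess. The added paths form a second closed walk, and the two walks have nonnegative excesses with sum zero. On the other hand, a simple cycle containing a noncritical edge has positive excess. Splitting a word into simple cycles and a bounded path now gives the bounds on $\xi$ in (i) and (ii).

The critical graph is a disjoint union of strongly connected graphs, so it has $\asymp e^{\eta j}$ walks of length $j$. Cutting a word at its noncritical edges gives the counts in (i). When $\eta=0$, each vertex of $\Gamma$ has a single outgoing critical edge. A word is then determined by its first letter, the positions of its departures, and the successive endpoints of its noncritical edges. This gives the count in (ii).

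For (iii), let $\gamma$ attain the minimum defining $\delta$, and put $b_0=b(\gamma)$. Go $j/b_0$ times around $\gamma$, starting with a departure. Let $P$ be a common multiple of the lengths of the critical cycles. Just before each of the last $j-1$ departures, insert a multiple of $P$ critical steps, at most $k/2$ steps in all. There are at least $(ck/j)^{j-1}$ ways to do so. Then extend the word to the left along critical edges until it has length $k$. The gaps between departures distinguish the resulting words, and each has excess $j\delta+O(1)$. \qed

\subsection{Proof of Assertion (i) of Proposition~\ref{loc}}

We omit the sign $-$ on $\xi,\eta,\delta$. Put $\Lambda=\ln k-\ln\ln k$. Let $R_k=\sqrt{2\eta k/h_-}$ if $\eta>0$, and $R_k=\Lambda/\delta$ otherwise. In both cases $R_k\ge c\ln k$.

\step{Upper bound}
Take $R=\lceil R_k\rceil$ and $t=e^{h_-(k-z)}$. If $v=w^{[k-R]}$, then \eqref{ext} gives $tp(w^{[k-i]})\le Ce^{h_-(i-z)-\xi(v)}$ for $i<R$. By \eqref{FG},
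\[
\ln\mu_k(t)\le\tfrac12h_-R^2-h_-zR-R\ln R+\ln\Sigma+O(R),\qquad\Sigma=\sum_{|v|=k-R}e^{-R\xi(v)} .
\]
If $\eta>0$, Lemma~\ref{words}(i) gives $\Sigma\le e^{\eta k+O(R)}\sum_\kappa(Cke^{-cR})^\kappa$. Hence $\ln\Sigma\le\frac12h_-R^2+O(R)$.

If $\eta=0$, use $R\xi\ge(R-R_0)(\delta b-C)+R_0(c\kappa-C)$, where the constant $R_0$ satisfies $me^{-cR_0}\le1/2$. Lemma~\ref{words}(ii) gives
\[
\Sigma\le e^{O(R)}\sum_b\binom kbe^{-(R-R_0)\delta b}\le\exp\bigl(O(R)+Cke^{-\delta R}\bigr)=e^{O(R)} .
\]
In both cases $\ln\mu_k(t)\le h_-R\,(z_k-z+O(1))$. Take $z=z_k+C_0$ with $C_0$ large.

\step{Lower bound}
If $\eta>0$, let $\CV$ be the set of words of length $k$ following $\Gamma_-$, and put $\xi_*=0$. If $\eta=0$, let $\CV=\CV_{k,j}$ with $j=h_-\Lambda/(2\delta^2)+O(1)$, and put $\xi_*=j\delta=h_-R_k/2+O(1)$. In both cases
\[
\ln|\CV|\ge\tfrac12h_-R_k^2-O(R_k).
\]
Take $R=\lfloor R_k\rfloor-C_1$ and $t=Re^{h_-(k-R)+\xi_*}$, where $C_1$ is a large integer. For $w\in\CV$ and $0\le i\le R$ we have $tp(w^{[k-i]})\asymp Re^{-h_-(R-i)}$, with constants independent of $C_1$.

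In particular $\E\,\tau(w^{[k-R]})\le Ct/R$, so $\tau(w^{[k-R]})\le t/2$ with probability at least $1/2$. Requiring each of the last $R$ waiting times to be at most $t/(2R)$, we get
\[
F_w(t)\ge\tfrac12\prod_{i=0}^{R-1}ce^{-h_-(R-i)}\ge\exp\bigl(-\tfrac12h_-R^2-O(R)\bigr).
\]
Thus $\ln\mu_k(t)\ge(h_-C_1-O(1))R_k\ge2\ln k$ for $C_1$ large. Since $k-\ln t/h_-=R-(\ln R+\xi_*)/h_-=z_k+O(1)$, the assertion follows by monotonicity. \qed

\subsection{Proof of Assertions (ii) and (iii) of Proposition~\ref{loc}}

Put $y=ne^{-h_+k}$. By Lemma~\ref{words}(i), $np(w)=ye^{\xi_+(w)}\ge cy(1+\kappa(w))$. By Lemma~\ref{wait}(ii), both $\nu_k(n)$ and $\PP(\ell_n<k)$ are at most
\[
Ce^{\eta_+k}\sum_{\kappa\ge0}(Ck)^\kappa e^{-cy(1+\kappa)},
\]
which is at most $k^{-2}$ when $y\ge C_0y_k$. Conversely, Lemma~\ref{words} provides words of bounded excess: at least $ce^{\eta_+k}$ of them if $\eta_+>0$, and at least $ck^4$ otherwise. Each has $G_w(n)\ge e^{-Cy}$. This proves (ii).

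For a letter $a$ one has $F_{aw}(n)\le np(aw)F_w(n)$. Summing over $a$ and $w$ gives the first inequality of (iii).

For the second, let $|w|=k-1$ and $\rho=p(w)$, so that $n\rho\ge cy\ge1$. Let $J$ be the number of rates $p(w^{[j]})$ equal to $\rho$; it is bounded by \eqref{ext}. Ratios of consecutive rates take finitely many values, so the other rates are at least $(1+c)\rho$, and by \eqref{ext} they grow geometrically. The sum $Y$ of the corresponding waiting times therefore satisfies $\E e^{\rho Y}\le C$. Conditioning on $Y$ and using the tail of the Gamma distribution, we obtain
\[
G_w(n)\le C(n\rho)^{J-1}e^{-n\rho}.
\]
Choose a letter $a$ with $p(aw)>0$. Then $\tau(aw)$ stochastically dominates a sum of $J+1$ independent exponential variables of rate $\rho$. Hence $G_{aw}(n)\ge(n\rho)^Je^{-n\rho}/J!\ge cy\,G_w(n)$, and it remains to sum over $w$. \qed

\end{document}
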